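\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{{\rm h}}
\newcommand{\hp}{{\rm h}^{\rm pol}}
\newcommand{\hn}{{\rm h}^{\rm neu}}
\newcommand{\lov}{{\rm lov}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Hb}{\overline H}
\newcommand{\Nb}{\overline N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{The upper bound for the entropy of a rational map\\
is attained at polynomial scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective manifold $X$, defined
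over a number field. We show that the logarithm of its largest dynamical degree
is the growth rate of the number of orbits of length $n$ that are separated at
a scale polynomial in $1/n$, for a suitable distance built from projective
embeddings of $X$. No distance of this kind gives more. Nothing is assumed about
the dynamical degrees.
\end{abstract}

Consider a dominant rational self-map $f$ of a complex projective manifold $X$
of dimension $k\geq 2$, and let $\lambda(f)$ be the largest of its dynamical
degrees. Extending a theorem of Gromov \cite{Gromov}, Dinh and Sibony \cite{DS}
proved that the topological entropy satisfies
$$\h(f)\leq\lov(f)=\log\lambda(f).$$
For holomorphic maps this is an equality, by Yomdin's theorem \cite{Yomdin}. For
rational maps it need not be. Guedj \cite{Guedj1} observed that
$(z,w)\mapsto(z^2,w+1)$ has zero entropy on $\P^2$, although $\lambda(f)=2$. In
this example the $2^n$ orbits predicted by the degrees do exist, but they are
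only $1/n$ apart. We ask whether the predicted orbits exist for every map, and
how closely one has to look in order to see them.

Fix a very ample line bundle $L$ on $X$. An embedding $\varphi:X\to\P^M$ has
\emph{level} $\ell$ if $\varphi^*\mathcal O(1)\simeq L^\ell$. Let $\dist_\varphi$
be the pull-back of the chordal distance $\|a\wedge b\|/\|a\|\|b\|$ of $\P^M$. We
call a distance on $X$ \emph{admissible} if it has the form
$$\dist=\sup_j a_j\,\dist_{\varphi_j},\qquad a_j>0,\qquad
\sum_j a_j^2\ell_j<\infty,$$
for finitely or countably many embeddings $\varphi_j$ of levels $\ell_j$. The
last condition says that the current $\sum a_j^2\varphi_j^*\omega_\FS$ has finite
mass. Such a distance defines the usual topology of $X$. Let $S(n,\eta)$ be the
largest size of an $(n,\eta)$-separated set for this distance, and put
\begin{align*}
\hp(f,\dist)&:=\sup_{A>0}\ \limsup_{n\to\infty}\frac1n\log S(n,n^{-A}),\\
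\hn(f,\dist)&:=\inf_{\epsilon>0}\ \limsup_{n\to\infty}\frac1n\log S(n,e^{-\epsilon n}).
\end{align*}
The second quantity is the neutralized entropy of \cite{BR,YCZ}. Clearly
$\h\leq\hp\leq\hn$.

\begin{theorem}\label{main}
For every admissible distance, $\hn(f,\dist)\leq\log\lambda(f)$. If $X$, $L$ and
$f$ are defined over a number field, there is an admissible distance for which
$$\hp(f,\dist)=\hn(f,\dist)=\log\lambda(f).$$
More precisely, there is then a constant $C$ with the following property. For
$A\geq C$ and all large $n$, some embedding $\varphi$ of level at most $n^A$
admits a set of at least $\lambda(f)^ne^{-Cn/A}$ points that is
$(n,1/5)$-separated for $\dist_\varphi$.
\end{theorem}

The same holds for almost every member of an algebraic family defined over a
number field (Corollary \ref{family}).

The first assertion is the argument of Gromov, Dinh and Sibony, made uniform in
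the embedding. The new part is the lower bound. The equality
$\h(f)=\log\lambda(f)$ was proved by Guedj \cite{Guedj2} when the topological
degree is strictly the largest dynamical degree. When another degree is strictly
the largest, it was obtained under energy or integrability conditions on the
indeterminacy set \cite{BD,Dujardin,DDG,DTV}; see \cite{LZ} for recent work.
The closest result to ours is the extension of Yomdin's theorem by De Th\'elin
and Vigny \cite{DTV}. It requires a limit measure that integrates the logarithm
of the distance to the indeterminacy set. When the largest degree is attained
more than once, all the orbits may drift towards that set, as they do in Guedj's
example. Theorem \ref{main} allows this. It can be read as an asymptotic form of
Friedland's conjecture that the bound is reached on a suitable birational model
\cite[Conjecture 5.1]{Friedland}. We let the polarization grow polynomially with
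the time, and we claim nothing about a fixed model.

The proof has three ingredients. Estimates for heights show that most of the
volume of the graph of $f^n$ is carried by orbits that stay at distance at least
$\exp(-n^B)$ from the singularities. Along such orbits, an iterate $f^N$ with
$N$ of order $\log n$ is extremely close to one of polynomially many polynomial
maps. Their degrees are bounded by a power of $n$ that does not depend on
$N/\log n$. Finally, the errors in these approximations are rational functions,
and we take them as the coordinates of $\varphi$. Orbits that $\varphi$ does not
separate then solve almost the same polynomial system, and B\'ezout's theorem
bounds their number.

The cells that we use for the approximation are an elementary variant of the
doubling charts of O.~Friedland and Yomdin \cite{FY} and of the complex cells of
Binyamini and Novikov \cite{BN}. The idea that heights keep orbits away from the
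indeterminacy set appears, for birational surface maps, in the work of Jonsson
and Reschke \cite{JR}. The estimates that we need are due to Song \cite{Song} and
to Hu and Song \cite{HS}.

\medskip

We recall the definitions. Let $I_f$ be the indeterminacy set of $f$ and let
$\Omega_f$ be the complement of $\bigcup_{n\in\mathbb Z}f^n(I_f)$. We write
$x_i:=f^i(x)$. A subset of $\Omega_f$ is \emph{$(n,\eta)$-separated} if any two of
its points $x\neq y$ satisfy $\dist(x_i,y_i)\geq\eta$ for some $0\leq i<n$. For a
smooth semi-positive form $\omega$ in $c_1(L)$ and $0\leq p\leq k$, put
$$\nu_{n,p}:=\omega^{k-p}\wedge(f^n)^*\omega^p .$$
This measure charges no proper analytic set, and its mass does not depend on the
choice of $\omega$. The dynamical degree $\lambda_p(f)$ is the limit of
$\nu_{n,p}(X)^{1/n}$. The masses are submultiplicative up to a constant
\cite[Proposition 6]{DS}, so for some $c>0$
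\begin{equation}\label{mass}
\nu_{n,p}(X)\geq c\,\lambda_p(f)^n .
\end{equation}
Let $\Gamma_n\subset X^n$ be the closure of the set of points
$(x_0,\dots,x_{n-1})$ with $x\in\Omega_f$. By \cite[Th\'eor\`eme 1]{DS}, the growth
rate $\lov(f)$ of $\vol(\Gamma_n)$ is $\log\lambda(f)$.

The letter $C$ denotes large constants, which may change from line to line. They
depend only on $X$, $f$ and the objects fixed along the way. We use the sup norm
$|\cdot|$ on $\C^k$, so that the balls $B(z,r)$ are polydiscs. The unit disc is $\D$.

\begin{lemma}\label{upper}
For an admissible distance and $\eta\leq a_1$, we have
$S(n,\eta)\leq C\eta^{-2k}\vol(\Gamma_n)$.
\end{lemma}

\begin{proof}
The set $J$ of indices with $a_j\geq\eta$ is finite, and the other indices do not
contribute to $\eta$-separation. Embed $\Gamma_n$ in a product of projective
spaces by applying all the $\varphi_j$, $j\in J$, to each of its $n$ coordinates.
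Give the factors the forms $a_j^2\omega_\FS$. The volume of the image is at most
$C(\sum a_j^2\ell_j)^k\vol(\Gamma_n)$.

Around the image of a point of a separated set, take standard affine coordinates
in each factor, centred at the point and multiplied by $a_j$. Consider the
Euclidean ball of radius $\eta/2$ in all these coordinates together. These balls
are pairwise disjoint. On each of them the K\"ahler form dominates the Euclidean
form up to an absolute constant, because $\eta\leq a_j$. By Lelong's inequality,
each ball carries a volume at least $\eta^{2k}/C$ of the image.
\end{proof}

We now fix coordinates. Embed $X$ in $\P^r$ by $L$, so that the homogeneous
coordinates $Z_0,\dots,Z_k$ have no common zero on $X$. They define a finite map
$\pi:X\to\P^k$. From now on $\omega:=\pi^*\omega_\FS$. On $X_0:=\{Z_0\neq0\}$ put
$$t:=(Z_1/Z_0,\dots,Z_r/Z_0),\qquad z:=(Z_1/Z_0,\dots,Z_k/Z_0).$$
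Then $|t|\leq C(1+|z|)$. Choose a non-zero polynomial $\Delta(z)$, divisible by
$z_1\cdots z_k$, such that $\pi$ is unramified on $U:=\{x\in X_0:\Delta(z(x))\neq0\}$
and $f$ is holomorphic from $U$ to $X_0$. If $X$, $L$ and $f$ are defined over a
number field, we make these choices over that field. For $x\in U$ put
$$\kappa(x):=\max\big(2,\ |z(x)|,\ |\Delta(z(x))|^{-1}\big).$$
A regular function on $U$ is the quotient of a polynomial in $t$ by a power of
$\Delta$, so it is bounded by a power of $\kappa$. We say that $x$ is
\emph{$(n,R)$-tempered} if $x_i\in U$ and $\kappa(x_i)\leq e^R$ for $0\leq i\leq n$.

\begin{lemma}\label{local}
There is a constant $C_0\geq1$ with the following property. Let $x$ be
$(n,R)$-tempered, with $n\geq0$ and $R\geq1$. Then $\pi$ has an inverse branch $s_x$
on $B(z(x),e^{-C_0R})$ that sends $z(x)$ to $x$. Let $y=s_x(\zeta)$ and
$y'=s_x(\zeta')$, with $\zeta,\zeta'\in B(z(x),e^{-C_0(n+1)R})$. Then for
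$0\leq i\leq n$ the point $y_i$ lies in the image of $s_{x_i}$, and
$$\kappa(y_i)\leq2\kappa(x_i),\qquad |z(y_i)-z(y'_i)|\leq e^{C_0iR}|\zeta-\zeta'|.$$
\end{lemma}

\begin{proof}
The derivatives of $\Delta$ are bounded by $e^{CR}$ on $B(z(x),1)$. On a ball of
radius $e^{-CR}$ we therefore have $|\Delta|\geq|\Delta(z(x))|/2$. So $s_x$ exists
there and $\kappa\circ s_x\leq2\kappa(x)$. The map $z\circ f\circ s_x$ is bounded by
$e^{CR}$ on this ball, and hence is $e^{C_0R}$-Lipschitz on the ball of radius
$e^{-C_0R}$ if $C_0$ is large. Now argue by induction on $i$. The image under
$f^i\circ s_x$ of $B(z(x),e^{-C_0(n+1)R})$ is connected, contains $x_i$, and
projects into $B(z(x_i),e^{-C_0R})$. It thus lies in the image of $s_{x_i}$.
\end{proof}

The next three lemmas concern an arbitrary non-zero polynomial $P(z)$ of degree
at most $d$, where $d\geq2$. In them $C$ depends only on $k$.

Let $P_k$ be a reduced polynomial with the same zeros as $z_kP$. For
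$j=k,\dots,2$, let $P_{j-1}(z_1,\dots,z_{j-1})$ be a reduced polynomial with the
same zeros as the product of $z_{j-1}$ with the leading coefficient and the
discriminant of $P_j$ in the variable $z_j$. Put $P_0:=1$. These polynomials are
non-zero, and their degrees are at most an integer $d_*\leq d^C$. Where
$P_{j-1}\neq0$, the roots of $P_j$ in $z_j$ are simple, their number is constant, and
one of them is $0$.

A \emph{$j$-cell} is a holomorphic map $\psi:\D^j\to\C^j$ of the form
$$\psi_l(u)=\xi_l(u_1,\dots,u_{l-1})+c_l+r_lu_l,\qquad 1\leq l\leq j,$$
where $c_l\in\C$, $r_l>0$, the function $\xi_l$ is a root of
$P_l(\psi_1,\dots,\psi_{l-1},\cdot)$, and $P_l(\psi_1,\dots,\psi_l)$ never vanishes.
If $\psi$ is a cell, so is $u\mapsto\psi(\sigma u)$ for $0<\sigma\leq1$.

\begin{lemma}\label{valency}
Let $\psi$ be a $j$-cell and let $h$ be holomorphic and nowhere zero on $\D^j$.
Suppose that $H(\psi,h)=0$ for a polynomial $H$ of degree at most $d'$ such that
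$H(z,\cdot)\not\equiv0$ for all $z\in\psi(\D^j)$. Then
$$|h(u)/h(u')-1|\leq1/8\qquad\text{for } u,u'\in\sigma\D^j,$$
where $\sigma:=(dd')^{-C}$.
\end{lemma}

\begin{proof}
Fix all the variables except $u_l$. Then $\psi$ parametrizes injectively a curve
on which $z_1,\dots,z_{l-1}$ are constant. For $i>l$, this curve satisfies an
equation $P_i(z_1,\dots,z_{i-1},z_i-\text{const})=0$ whose derivative in $z_i$ does not
vanish. It therefore lies in an irreducible algebraic curve of degree at most
$d_*^k$. For all but finitely many values $a$, the polynomial $H(\cdot,a)$ is not
identically zero on that curve. So $h$ takes such a value at most $v:=d_*^kd'$ times.

It follows that the image of $\log h$ contains no disc of radius $\pi(v+1)$. By
Bloch's theorem, $|\partial\log h/\partial u_l|\leq Cv$ on $\frac12\D^j$. Integrating
this bound gives the lemma.
\end{proof}

\begin{lemma}\label{cover}
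Let $0<\rho\leq1/4$ and $0<\gamma\leq1/2$. There are a set of at most $d^C$ vectors
$\tau\in\C^k$ with $|\tau|\leq\rho$, and a family of at most
$(d\gamma^{-1}\log\rho^{-1})^C$ $k$-cells $\psi$, such that
\begin{enumerate}
\item $|\psi|\leq7/\rho$, and $r_l\geq\rho\,d^{-C}$ for all $l$;
\item every $z$ with $|z|\leq1/\rho$ can be written $z=\psi(u)+\tau$ with $|u|\leq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\rho/(3d_*)$. Call $\zeta\in\C^k$ \emph{good} if $|\zeta|\leq2/\rho$ and, for
each $j$, the coordinate $\zeta_j$ is at distance at least $\delta$ from the roots of
$P_j(\zeta_1,\dots,\zeta_{j-1},\cdot)$. Let the coordinates of $\tau$ range over
$\{0,3\delta,\dots,3d_*\delta\}$. Each root rules out at most one of these $d_*+1$
values. So if $|z|\leq1/\rho$, we can choose $\tau_1,\dots,\tau_k$ successively so that
$z-\tau$ is good.

We construct by induction on $j$, for every $\gamma$, a family of $j$-cells such that
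$(\zeta_1,\dots,\zeta_j)$ has the form $\psi(u)$ with $|u|\leq\gamma$ whenever $\zeta$ is
good. There is nothing to do for $j=0$.

Over a $(j-1)$-cell the roots of $P_j$ are holomorphic functions. The difference
of two distinct roots does not vanish. It is a root in $T$ of the resultant of
$P_j(z',y)$ and $P_j(z',y+T)$ with respect to $y$. So Lemma \ref{valency} applies to it,
with a radius $\sigma=d^{-C}$. Take the family of $(j-1)$-cells given by the induction
for $\gamma\sigma$, and replace $u$ by $\sigma u$ in each of them. On each new cell $\psi'$,
any two values of a difference of distinct roots have a ratio within $1/8$ of $1$.

Choose a subset $\mathcal N$ of the annulus $\delta\leq|c|\leq2/\rho$, with at most
$C\gamma^{-2}\log(1/\rho\delta)$ points, such that every point of the annulus is within
$\gamma|c|/8$ of some $c\in\mathcal N$. Let $\zeta$ be good, and write
$(\zeta_1,\dots,\zeta_{j-1})=\psi'(u^0)$ with $|u^0|\leq\gamma$. Let $\xi$ be a root for which
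$r:=|\zeta_j-\xi(u^0)|$ is least. Since $0$ is a root, $\delta\leq r\leq2/\rho$. Choose
$c\in\mathcal N$ with $|\zeta_j-\xi(u^0)-c|\leq\gamma|c|/8$, and extend $\psi'$ by
$$\psi_j(u):=\xi(u_1,\dots,u_{j-1})+c+\tfrac18|c|u_j .$$
The point $(\zeta_1,\dots,\zeta_j)$ is covered as required.

Let us check that this is a cell. Let $\xi'$ be any root and put
$r':=|\zeta_j-\xi'(u^0)|\geq r$. Then $|\xi'-\xi|(u^0)\leq2r'$ and $|c|\leq8r/7$. On $\D^j$, the
function $\psi_j-\xi'$ therefore differs from the number $\zeta_j-\xi'(u^0)$ by at most
$$\tfrac14|c|+\tfrac18\cdot2r'<r'.$$
So it does not vanish. Comparing $\xi$ with the root $0$, we get
$|\xi|\leq\frac98\cdot\frac4\rho$, and hence $|\psi_j|\leq7/\rho$.

Each $\psi'$ has at most $d_*\#\mathcal N$ extensions. The radius $r_j$ is at least
$\delta/8$, and each later step multiplies it by $d^{-C}$. This gives the stated bounds.
\end{proof}

\begin{lemma}\label{runge}
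Let $K\geq2$, and let $\psi$ be a $k$-cell with $|\psi|\leq K$ and $r_l\geq1/K$ for all $l$.
\begin{enumerate}
\item If $|u|\leq1/8$, then $\psi(\frac14\D^k)$ contains $B(\psi(u),K^{-C})$.
\item Let $h$ be holomorphic on $\D^k$ with $|h|\leq K$, and let $0<\epsilon<1$. There is a
polynomial $Q$ of degree at most $(C\log(K/\epsilon))^k$ such that
$|h-Q\circ\psi|\leq\epsilon$ on $\frac14\D^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $a_l:=\xi_l+c_l$ depends only on $u_1,\dots,u_{l-1}$ and is bounded by $K$.
It is thus $CK$-Lipschitz on $\frac12\D^k$. The equations $u_l=(z_l-a_l)/r_l$ invert
$\psi$ one coordinate at a time, and this proves the first assertion.

We prove the second for functions of $u_1,\dots,u_j$, with the exponent $j$ in place
of $k$, by induction on $j$. Put $\epsilon':=\epsilon/(CK)$. Applying the induction
hypothesis to $a_1,\dots,a_j$ with the error $\epsilon'/K$, we get polynomials $q_l$ of
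degree at most $(C\log(K/\epsilon))^{j-1}$ such that $|q_l\circ\psi-u_l|\leq\epsilon'$ on
$\frac14\D^k$. A Taylor polynomial $T$ of $h$, of degree at most $C\log(K/\epsilon)$, is
within $\epsilon/2$ of $h$ on $\frac12\D^j$. On that polydisc $h$ is $CK$-Lipschitz. So
$Q:=T(q_1,\dots,q_j)$ has the required properties.
\end{proof}

The following lemma is our main tool. Its point is that the degree of $f^N$,
which may be exponential in $N$, affects the number of the approximating maps but
not their degree.

\begin{lemma}\label{approx}
There is a constant $C_1$ with the following property. Let $N\geq1$, $R\geq2$ and
$0<\epsilon\leq e^{-NR}$. There is a set $\mathcal Q$ of at most $(2^NR)^C$ polynomial maps
$\C^k\to\C^k$, of degree at most $(C\log\epsilon^{-1})^k$, such that for every
$(N,R)$-tempered point $x$, some $Q\in\mathcal Q$ satisfies
$$|z\circ f^N\circ s_x-Q|\leq\epsilon\quad\text{on } B(z(x),e^{-C_1NR}).$$
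\end{lemma}

\begin{proof}
Write $t\circ f=A(t)/\Delta(z)^a$ on $U$, with $a\geq1$. Homogenize these formulas in a
degree larger than $\deg A$ and $a\deg\Delta$, and compose them. We obtain
$t\circ f^i=A_i(t)/B_i(t)$, with polynomials of degree at most $C^i$. Here $B_i$
divides $B_{i+1}$, and
$$U_N:=\{x:\ x_0,\dots,x_N\in U\}=\{x\in X_0:\ B_{N+1}(t(x))\neq0\}.$$
Let $P(z)$ be the product of the values of $B_{N+1}$ on $\pi^{-1}(z)$. It is a non-zero
polynomial of degree at most $d:=C^N$. Every $k$-cell $\psi$ for $P$ has $\deg\pi$ lifts
$\tilde\psi:\D^k\to U_N$.

For $i\leq N$, the functions $z_l\circ f^i$ and $\Delta\circ z\circ f^i$ have no zeros on
$U_N$, because $z_l$ divides $\Delta$. Each of them is a quotient $A'(t)/B'(t)$ of
polynomials of degree at most $C^N$, with $B'\neq0$ on $U_N$. It is therefore a root
of the polynomial
$$H(z,T):=\prod_{\pi^{-1}(z)}(B'T-A').$$
By Lemma \ref{valency}, there is a radius $\sigma=C^{-N}$ such that these functions vary
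in modulus by a factor at most $2$ on each set $\tilde\psi(\sigma\D^k)$.

Apply Lemma \ref{cover} with $\gamma:=\sigma/8$ and $\rho:=\frac12e^{-3C_0(N+1)R}$. The number
of triples $(\psi,\tilde\psi,\tau)$ is at most $(2^NR)^C$. Let $x$ be $(N,R)$-tempered, and
write $z(x)=\psi(u^0)+\tau$ with $|u^0|\leq\sigma/8$. Let $\tilde\psi$ be the lift with
$\tilde\psi(u^0)=s_x(\psi(u^0))$. By Lemma \ref{local}, we have $\kappa\leq2e^R$ along the
orbit of this point up to time $N$. So $\kappa\leq4e^R$ along the orbits of all the
points of $\tilde\psi(\sigma\D^k)$, and these points are $(N,3R)$-tempered. By Lemma
\ref{local} again, the map
$$h(u):=z\circ f^N\circ s_{\tilde\psi(\sigma u)}\big(\psi(\sigma u)+\tau\big)$$
is holomorphic on $\D^k$ and bounded by $2e^{3R}$. It depends only on the triple.

Lemma \ref{runge} applies to the cell $\psi(\sigma\,\cdot)$ and to the components of $h$,
with $K=e^{CNR}$. It gives a polynomial map $Q_0$, and we put $Q(z):=Q_0(z-\tau)$. The
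set $\psi(\frac\sigma4\D^k)+\tau$ contains the ball $B(z(x),K^{-C})$. On this ball, the
inverse branch of $\pi$ used in the definition of $h$ sends $z(x)$ to $x$, so it is
$s_x$. This proves the estimate. We let $\mathcal Q$ consist of one map $Q$ for each
triple that arises in this way.
\end{proof}

We can now turn volume into separated orbits. No arithmetic hypothesis is needed
for this step.

\begin{lemma}\label{count}
Let $n=qN$ with integers $q,N\geq1$, let $R\geq2$ and $1\leq p\leq k$. Let $T$ be the set
of $(n,R)$-tempered points. There are an embedding $\varphi$ of level at most
$(2^NnR)^C$ and a set that is $(n,1/5)$-separated for $\dist_\varphi$ and has at least
$$\big(\nu_{n,p}(T)-C\big)\,(nR)^{-Cq}$$
points.
\end{lemma}

\begin{proof}
We first choose a large fibre. Take $k$ independent vectors $(b_l,v_l)\in\C\times\C^k$,
uniformly distributed in the Euclidean unit ball. Let $G$ be the map whose $l$-th
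component is $v_l\cdot z$ for $l\leq k-p$ and $v_l\cdot(z\circ f^n)$ for $l>k-p$. By
Crofton's formula, the expected number of solutions of $G=b$ in $T\cap\Omega_f$ is
$\nu_{n,p}(T)$.

Let $\Jac\,G$ be the Jacobian of $G$ in the coordinates $z$. The Lebesgue measure of
$T$ in these coordinates is at most $Ce^{2kR}$. Integrating first in $b$, we see that
the expected number of solutions in $T$ with $|\Jac\,G|<e^{-(k+1)R}$ is at most
$Ce^{2kR}e^{-2(k+1)R}\leq C$. So we can fix $v$ and $b$ such that the finite set
$$\Sigma:=\{x\in T\cap\Omega_f:\ G(x)=b,\ |\Jac\,G(x)|\geq e^{-(k+1)R}\}$$
has at least $\nu_{n,p}(T)-C$ points.

Put $\rho_0:=e^{-C_0(N+1)R}$ and $\rho_1:=e^{-C_1NR}$. Increasing $C_1$, we may assume that
$\rho_1\leq\rho_0/2$. Let $y\in\Sigma$. By Lemma \ref{local} and Cauchy's estimates, the first
two derivatives of $G\circ s_y$ are bounded by $e^{CnR}$ on $B(z(y),e^{-CnR})$. The inverse
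of its differential at $z(y)$ is then also bounded by $e^{CnR}$. So there is a radius
$r_0=e^{-C_2nR}$, with $e^{C_0nR}r_0\leq\rho_1/4$, such that
\begin{equation}\label{inj}
|G\circ s_y(\zeta)-b|\geq e^{-C_2nR}|\zeta-z(y)|\qquad\text{on } B(z(y),r_0).
\end{equation}
Put $\epsilon:=e^{-C_3nR}$, where $C_3$ is large compared with $C_0$, $C_1$ and $C_2$. Let
$\mathcal Q$ be given by Lemma \ref{approx}. Choose an integer $D\leq(nR)^C$ that bounds the
degrees of the maps in $\mathcal Q$ and satisfies $2^D\geq e^R/\epsilon$.

Next we define the functions that will separate the orbits. Write $w:=z\circ f^N$.
Let $\Phi$ be the set of the rational functions
$$g_{Q,l,\alpha}:=\frac{\rho_1^{|\alpha|}}{\alpha!\,\epsilon}\,
\partial_z^\alpha\big(w_l-Q_l(z)\big),\qquad
Q\in\mathcal Q,\quad 1\leq l\leq k,\quad |\alpha|\leq D,$$
where $|\alpha|$ is the length of the multi-index $\alpha$. The functions
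$\partial t_i/\partial z_j$ are regular on $U$, and $w_l$ is a quotient of polynomials in
$t$ of degree at most $C^N$. So each element of $\Phi$ is a quotient of two sections of
a power $L^m$, with $m\leq C^ND$, whose denominator does not vanish on $U_N$.

Say that $x,y\in\Sigma$ are \emph{close} if the chordal distance between $g(x_{jN})$ and
$g(y_{jN})$ is less than $1/4$ for all $g\in\Phi$ and $0\leq j<q$. We claim that
\begin{equation}\label{claim}
\text{at most $\deg\pi\cdot D^{kq}$ points of $\Sigma$ are close to a given $x\in\Sigma$.}
\end{equation}

Let $Q^{(j)}\in\mathcal Q$ be a map given by Lemma \ref{approx} for the point $x_{jN}$. By
Cauchy's estimates, the functions $g_{Q^{(j)},l,\alpha}$ have modulus at most $1$ at $x_{jN}$.
If $y$ is close to $x$, they have modulus at most $2$ at $y_{jN}$. In other words, for
$|\alpha|\leq D$, the Taylor coefficient of order $\alpha$ of $w\circ s_{y_{jN}}-Q^{(j)}$ at
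$z(y_{jN})$ is bounded by $2\epsilon\rho_1^{-|\alpha|}$. For $|\alpha|>D$ this coefficient is
that of $w\circ s_{y_{jN}}$. By Lemma \ref{local} it is bounded by
$2e^R\rho_0^{-|\alpha|}\leq2\epsilon\rho_1^{-|\alpha|}$. Summing the Taylor series, we obtain
$$|w\circ s_{y_{jN}}-Q^{(j)}|\leq2^{k+1}\epsilon\qquad\text{on } B(z(y_{jN}),\rho_1/2).$$

On the ball $B(z(y),r_0)$, compare $z\circ f^{jN}\circ s_y$ with
$Q^{(j-1)}\circ\dots\circ Q^{(0)}$. Let $e_j$ be the supremum of the norm of their
difference, so that $e_0=0$. The first map stays within $\rho_1/4$ of $z(y_{jN})$. As long
as $e_j\leq\rho_1/4$, Lemma \ref{local} gives
$$e_{j+1}\leq2^{k+1}\epsilon+e^{C_0NR}e_j .$$
By the choice of $C_3$, this holds for all $j<q$, and $e_q\leq2^{k+1}q\,e^{C_0nR}\epsilon$.

Define the polynomial map $\tilde G:\C^k\to\C^k$ in the same way as $G$, with
$Q^{(q-1)}\circ\dots\circ Q^{(0)}$ in place of $z\circ f^n$. It depends on $x$ but not on
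$y$, and its degree is at most $D^q$. By (\ref{inj}) and the choice of $C_3$,
$$|\tilde G-G\circ s_y|\leq ke_q<|G\circ s_y-b|\qquad
\text{on the boundary of } B(z(y),r_0/3).$$
By Rouch\'e's theorem, $\tilde G=b$ has an isolated solution $\zeta_y$ in this ball.

The point $s_y(\zeta_y)$ determines $y$. Indeed, if $s_y(\zeta_y)=s_{y'}(\zeta_{y'})$, then
$y'$ lies in $s_y(B(z(y),r_0))$, and (\ref{inj}) gives $y'=y$. So each solution arises
from at most $\deg\pi$ points $y$. By B\'ezout's theorem there are at most $D^{kq}$
isolated solutions. This proves (\ref{claim}).

By (\ref{claim}), a maximal subset of $\Sigma$ in which no two points are close has at
least $(nR)^{-Cq}\#\Sigma$ elements. It remains to construct $\varphi$. Compose
$(g)_{g\in\Phi}$ with the Segre embedding. We get a rational map given by sections of
$L^\ell$, with $\ell\leq C^ND\,\#\Phi\leq(2^NnR)^C$, and these sections have no common zero on
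$U_N$. The chordal distance in a Segre product is at least the distance in each
factor. Append to these sections a basis of $H^0(X,L^\ell)$ multiplied by a small
constant. This gives an embedding $\varphi$ of level $\ell$. Only finitely many points are
involved, so the distances that were at least $1/4$ remain at least $1/5$.
\end{proof}

It remains to show that tempered orbits carry most of the mass. Let $Y$ be a
normal projective variety of dimension $e$ over a number field $K\subset\C$. Let $g$
be a dominant rational self-map of $Y$, and let $\Hb$ be a nef and big adelic line
bundle on $Y$. For $0\leq j\leq e+1$, the arithmetic degrees are the intersection
numbers
$$\widehat\delta_j(g^n):=\big(\Hb^{\,e+1-j}\cdot(g^n)^*\Hb^{\,j}\big),$$
computed on the normalized graph of $g^n$. We quote two results about them.

First, nef adelic line bundles on a normal projective variety of dimension $e$
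satisfy, for $0\leq j\leq e+1$,
\begin{equation}\label{rkt}
(\Nb^{\,e+1})(\Nb_1\cdots\Nb_{e+1})\leq2^{j(e+1-j)}
(\Nb_1\cdots\Nb_j\cdot\Nb^{\,e+1-j})(\Nb^{\,j}\cdot\Nb_{j+1}\cdots\Nb_{e+1});
\end{equation}
see \cite[Theorem 2.5]{HS}. Second, for $n\geq0$,
\begin{equation}\label{heights}
\widehat\delta_j(g^n)\leq C(n+1)^C\lambda(g)^n .
\end{equation}
Indeed, for $1\leq j\leq e$ the exponential growth rate of the left side is
$\max(\lambda_j(g),\lambda_{j-1}(g))$, by \cite[Theorem 1.5]{Song}. For $j=0$ and $j=e+1$ it
is $1$ and $\lambda_e(g)$, by the projection formula. By \cite[Theorem 1.3]{HS}, the
remaining factor is at most polynomial.

\begin{lemma}\label{depth}
Suppose that $\Hb$ has a smooth curvature form $\theta$ at the place $K\subset\C$. Let
$\s$ be a non-zero section of a positive power of $H$. Then for $0\leq p\leq e$ and
$0\leq i\leq n$,
$$\int_{Y(\C)}\log^+\frac1{\|\s\circ g^i\|}\ \theta^{e-p}\wedge(g^n)^*\theta^p
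\leq C(n+1)^C\lambda(g)^n .$$
\end{lemma}

\begin{proof}
Multiply the metrics by small constants at finitely many places, so that
$\|\s\|\leq1$ at every place. The bundle remains nef and big, and the integrand can only
increase. Work on the normalization of the graph of $(g^i,g^n)$. Let $\Hb_0$, $\Hb_i$
and $\Hb_n$ be the three pull-backs of $\Hb$, and put
$$I:=\big(\Hb_i\cdot\Hb_0^{\,e-p}\cdot\Hb_n^{\,p}\big).$$
Compute $I$ by the induction formula \cite{CT}, using the section $\s\circ g^i$. A fixed
multiple of $I$ is the sum of the height of the divisor of this section and of one
integral of $-\log\|\s\circ g^i\|$ for each place. All these terms are non-negative. So
the integral in the lemma is at most $CI$.

Now apply (\ref{rkt}) with $\Nb=\Hb_i$, $j=p$ and $\Nb_1=\dots=\Nb_p=\Hb_n$. We get
$$\big(\Hb_i^{\,e+1}\big)\,I\leq C\big(\Hb_n^{\,p}\cdot\Hb_i^{\,e+1-p}\big)
\big(\Hb_i^{\,p+1}\cdot\Hb_0^{\,e-p}\big).$$
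By the projection formula, the topological degree of $g^i$ appears once on each
side. Since $(\Hb^{\,e+1})>0$, it follows that
$I\leq C\,\widehat\delta_p(g^{n-i})\,\widehat\delta_{p+1}(g^i)$. We conclude by (\ref{heights}).
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}.}
Write $\lambda:=\lambda(f)$. Lemma \ref{upper} and the equality $\lov(f)=\log\lambda$ give
$$\limsup_{n\to\infty}\frac1n\log S(n,e^{-\epsilon n})\leq\log\lambda+2k\epsilon .$$
This proves the first assertion. For the others we may assume that $\lambda>1$. Choose
$p\geq1$ with $\lambda_p(f)=\lambda$.

Apply Lemma \ref{depth} with $Y=X$ and $g=f$. Take for $\Hb$ the pull-back by $\pi$ of
$\mathcal O(1)$ with its standard model and its Fubini--Study metrics. Take for $\s$ the
product of $Z_0$ and the homogenization of $\Delta$. Then $\kappa\leq C/\|\s\|$. Using
(\ref{mass}), we obtain
\begin{equation}\label{mean}
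\sum_{i=0}^n\int\log\kappa(x_i)\,d\nu_{n,p}(x)\leq n^{B-1}\,\nu_{n,p}(X)
\end{equation}
for a constant $B\geq1$ and all large $n$. By Markov's inequality, the
$(n,n^B)$-tempered points carry at least half of the mass of $\nu_{n,p}$.

Fix $a\geq1$. For large $n$ put $N:=\lceil a\log n\rceil$, $q:=\lfloor n/N\rfloor$ and
$R:=n^B$. Apply Lemma \ref{count} to orbits of length $qN$. The level of the embedding
is at most $(2^Nn^{B+1})^C\leq n^{C'a}$, where $C'$ does not depend on $a$. By
(\ref{mass}), the number of separated points is at least
$$\tfrac c4\,\lambda^{n-N}\exp\big(-C(B+1)\,q\log n\big)\geq\lambda^ne^{-C''n/a}$$
for large $n$, where $C''$ does not depend on $a$. A $(qN,1/5)$-separated set is also
$(n,1/5)$-separated. Taking $A:=C'a$ gives the last assertion of the theorem.

Let $\varphi_{A,n}$ be the embeddings obtained in this way, for large integers $A$ and
$n\geq n(A)$. Put
$$\dist:=\sup_{A,n}\ 2^{-A}n^{-A-1}\dist_{\varphi_{A,n}} .$$
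This distance is admissible, because $\sum4^{-A}n^{-2A-2}n^A<\infty$. For fixed $A$ and
large $n$ it satisfies $S(n,n^{-A-2})\geq\lambda^ne^{-Cn/A}$. Letting $A$ tend to infinity,
we get $\hp(f,\dist)\geq\log\lambda$. \hfill$\square$

\medskip

The number field was used only to obtain (\ref{mean}). This allows us to treat
families.

\begin{corollary}\label{family}
Let $(X_c,L_c,f_c)_{c\in V}$ be an algebraic family of polarized projective manifolds
with dominant rational self-maps. Suppose that $V$ is geometrically irreducible and
that the family is defined over a number field. Then all the conclusions of Theorem
\ref{main} hold for $f_c$, for Lebesgue almost every $c\in V(\C)$.
\end{corollary}

\begin{proof}
Choose $\pi$ and $\Delta$ over the function field of $V$, and clear the denominators of
$\Delta$. Let $Y$ be a normal projective model of the total space on which $c$ and $\pi$
extend to morphisms to projective spaces. Let $g(c,x):=(c,f_c(x))$. By the product
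formula of Dinh and Nguy\^en \cite{DN}, $\lambda(g)=\lambda(f_c)$ for very general $c$.

Let $\Hb$ be the sum of the pull-backs of the two bundles $\mathcal O(1)$, with their
standard metrics. It is nef and big, and its curvature is $\theta=\theta_V+\omega$. Let $\s$
be a section of a power of $H$ divisible by $Z_0$ and by the homogenization of $\Delta$.
Then $\kappa\leq C(c)/\|\s\|$ on $X_c$ for general $c$. With $m:=\dim V$, we have
$$\theta^{m+k-p}\wedge(g^n)^*\theta^p\geq\theta_V^m\wedge\omega^{k-p}\wedge(g^n)^*\omega^p .$$
By Lemma \ref{depth} and Fubini's theorem, the function
$$c\longmapsto\sum_{i=0}^n\int_{X_c}\log^+\frac1{\|\s\circ f_c^i\|}\,d\nu_{n,p}$$
has integral at most $C(n+1)^C\lambda(g)^n$ with respect to $\theta_V^m$. By the
Borel--Cantelli lemma, for almost every $c$ it is at most $n^{C+2}\lambda(g)^n$ for all $p$
and all large $n$. Together with (\ref{mass}), this gives (\ref{mean}) for $f_c$ and for an
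index $p$ with $\lambda_p(f_c)=\lambda(f_c)$. The rest of the proof is unchanged.
\end{proof}

\begin{remarks}
{\bf a.} All admissible distances give the same ordinary entropy, since $X$ is
compact. Guedj's example therefore shows that the scale $n^{-A}$ in Theorem \ref{main}
cannot be replaced by a constant. In that example the Fubini--Study distance already
gives $\hp=\log2$. Indeed, the points $(\zeta,0)$ with $\zeta^{2^n}=1$ are
$(n,1/Cn)$-separated.

{\bf b.} For maps defined over a number field, the largest value of $\hp(f,\dist)$ is a
birational invariant, because the dynamical degrees are. It vanishes exactly when all
the dynamical degrees equal $1$. So the absence of exponential degree growth is
equivalent to the absence of exponential orbit growth, in the sense of Theorem
\ref{main}.

{\bf c.} The polynomial factor in (\ref{heights}) is used only to reach a polynomial
scale. The exponential rate alone allows us to take $R=e^{o(n)}$. Lemma \ref{count}, with
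$N=\lceil\sqrt{n\log(nR)}\,\rceil$, then gives $\lambda(f)^ne^{-o(n)}$ separated orbits for an
embedding of level $e^{o(n)}$. This is enough for the statement about $\hn$.

{\bf d.} Every complex rational map belongs to a family as in Corollary \ref{family}, but
it may lie in the exceptional null set. We have not proved the lower bound for such
parameters. By Lemma \ref{count}, the statement about $\hn$ would follow if one showed that
the $(n,e^{o(n)})$-tempered orbits always carry a mass $\lambda(f)^ne^{-o(n)}$.
\end{remarks}

{\small
\begin{thebibliography}{99}

\bibitem{BD} E.~Bedford, J.~Diller, Energy and invariant measures for birational
surface maps, {\it Duke Math. J.} {\bf 128} (2005).

\bibitem{BR} S.~Ben Ovadia, F.~Rodriguez Hertz, Neutralized local entropy and dimension
bounds for invariant measures, arXiv:2302.10874.

\bibitem{BN} G.~Binyamini, D.~Novikov, Complex cellular structures, {\it Ann. of Math.}
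{\bf 190} (2019).

\bibitem{CT} A.~Chambert-Loir, A.~Thuillier, Mesures de Mahler et \'equidistribution
logarithmique, {\it Ann. Inst. Fourier} {\bf 59} (2009).

\bibitem{DTV} H.~De Th\'elin, G.~Vigny, Entropy of meromorphic maps and dynamics of
birational maps, {\it M\'em. Soc. Math. Fr.} {\bf 122} (2010).

\bibitem{DDG} J.~Diller, R.~Dujardin, V.~Guedj, Dynamics of meromorphic maps with small
topological degree III: geometric currents and ergodic theory, {\it Ann. Sci. \'Ec. Norm.
Sup\'er.} {\bf 43} (2010).

\bibitem{DN} T.-C.~Dinh, V.-A.~Nguy\^en, Comparison of dynamical degrees for
semi-conjugate meromorphic maps, {\it Comment. Math. Helv.} {\bf 86} (2011).

\bibitem{DS} T.-C.~Dinh, N.~Sibony, Une borne sup\'erieure pour l'entropie topologique
d'une application rationnelle, {\it Ann. of Math.} {\bf 161} (2005), 1637--1644.

\bibitem{Dujardin} R.~Dujardin, Laminar currents and birational dynamics, {\it Duke
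Math. J.} {\bf 131} (2006).

\bibitem{FY} O.~Friedland, Y.~Yomdin, Doubling coverings of algebraic hypersurfaces,
arXiv:1512.02903.

\bibitem{Friedland} S.~Friedland, Entropy of holomorphic and rational maps: a survey,
arXiv:math/0605651.

\bibitem{Gromov} M.~Gromov, On the entropy of holomorphic maps, {\it Enseign. Math.}
{\bf 49} (2003), 217--235.

\bibitem{Guedj1} V.~Guedj, Entropie topologique des applications m\'eromorphes,
{\it Ergodic Theory Dynam. Systems} {\bf 25} (2005).

\bibitem{Guedj2} V.~Guedj, Ergodic properties of rational mappings with large
topological degree, {\it Ann. of Math.} {\bf 161} (2005).

\bibitem{HS} F.~Hu, J.~Song, Height growth of rational self-maps, arXiv:2610.33570.

\bibitem{JR} M.~Jonsson, P.~Reschke, On the complex dynamics of birational surface maps
defined over number fields, {\it J. Reine Angew. Math.} {\bf 744} (2018).

\bibitem{LZ} M.~Luo, Q.~Zhou, Measures of maximal entropy for meromorphic maps on
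compact K\"ahler manifolds, arXiv:2610.28617.

\bibitem{Song} J.~Song, A high-codimensional Yuan's inequality and its application to
higher arithmetic degrees, arXiv:2306.11591.

\bibitem{YCZ} R.~Yang, E.~Chen, X.~Zhou, Variational principle for neutralized Bowen
topological entropy, arXiv:2303.01738.

\bibitem{Yomdin} Y.~Yomdin, Volume growth and entropy, {\it Israel J. Math.} {\bf 57}
(1987).

\end{thebibliography}
}

\end{document}
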